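# Truncation-free quantum theory of microcavity intersubband electroluminescence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady-state electroluminescence of an electrically driven intersubband transition in a planar microcavity without factorizing any correlation function. Starting from the master equation for the fermionic carriers and a two-dimensional band of cavity modes, we prove a closed formula for the photon flux in each mode, assuming no overall population inversion. Its mean error is at most of order $q_0\ln(1/q_0)$, where $q_0$ is the ratio of the photonic to the electronic wavevector scale. The bound holds in weak and strong coupling and at high excitation, uniformly in the device area and in the cavity dispersion. We deduce the emission spectra and the quantum efficiency. For a wide photonic band, the efficiency crosses over from quadratic to linear growth with the vacuum Rabi frequency.

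---

Strong coupling between an intersubband transition and a microcavity mode was first seen in reflectivity [1] and later in electroluminescence [2,3]. Cavity enhancement is still being pursued as a route to efficient mid-infrared light-emitting diodes [4]. The basic theoretical question is how many photons such a device emits per injected electron.

Ciuti and Carusotto [5] answered it for a bosonic model of the bright excitations. De Liberato and Ciuti [6] started instead from the fermionic Hamiltonian, which contains dark excitations and Pauli blocking. They found that the efficiency grows quadratically with the vacuum Rabi frequency and then tends to saturate. Their treatment rests on (i) a cluster factorization of the equations of motion, (ii) the neglect of photon wavevectors in electronic sums, and (iii) a numerical solution. Later theories have addressed narrow-band injection [7], effective bosonic descriptions of tunneling [8], and inelastic transport with a second-order self-energy [9]. None of them bounds the error of its approximations. Such a bound matters, because cumulant expansions can converge to a wrong limit even for infinitely many emitters [10].

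Rigorous mean-field and Gaussian limits are known for laser and open Dicke models [11–14]. They keep the number of modes and the evolution time fixed while the number of emitters grows. A planar diode falls outside this setting, since it operates in the steady state and its number of modes grows with its area. One has to exclude, for all times and areas, that a finite fraction of the light gathers in rare regions where it saturates the transition.

In this paper we remove steps (i)–(iii) and obtain what is, to our knowledge, the first steady-state error bound for this system that is uniform in the area. The limiting formula has the form familiar from linear two-oscillator models [5,15]. The new result is that it follows from the full fermionic problem. The proof combines several known ideas: thermofield doubling [16] and its dissipative versions [17], the control of bosonization errors by an excitation number [18], the quadratic Lyapunov function of the Maxwell–Bloch equations [19], and the relative-energy method [20].

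Sec. I defines the model, and Sec. II gives the exact dynamical equations. The main result, Eq. (13), is derived in Sec. III. Emission spectra are treated in Sec. IV and the quantum efficiency in Sec. V. Sec. VI summarizes the results and their limits. The technical estimates are proved in Appendices A–D.

## I. Description of the system and master equation

We use the Hamiltonian of Ref. [6], with $\hbar=1$ and real couplings $\chi_q$:

$$
H=\sum_k\left[e_k c_{1k}^\dagger c_{1k}+(e_k+\omega_{12})c_{2k}^\dagger c_{2k}\right]+\sum_q\omega_q a_q^\dagger a_q+H_{\rm int},
$$
$$
H_{\rm int}=\sum_{k,q}\chi_q\left(a_q^\dagger c_{1k}^\dagger c_{2,k+q}+{\rm h.c.}\right).\tag{1}
$$

Wavevectors are two-dimensional. Spin is not written. It is restored by summing every electronic bilinear over spin, which affects only the constants in the estimates.

The reservoirs are described by the master equation

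$$
\dot\rho=-i[H,\rho]+\sum_\mu\left(J_\mu\rho J_\mu^\dagger-\tfrac12\{J_\mu^\dagger J_\mu,\rho\}\right),\tag{2}
$$

with jump operators

$$
\sqrt{2\gamma}\,a_q,\qquad \sqrt{\kappa_j(1-f_{jk})}\,c_{jk},\qquad \sqrt{\kappa_jf_{jk}}\,c_{jk}^\dagger,\qquad \sqrt{2\gamma_\varphi}\,c_{2k}^\dagger c_{2k}.
$$

The first describes photon escape, with $\gamma>0$, and the last describes pure dephasing. The other two reproduce the tunneling and relaxation terms of Ref. [6] if

$$
\kappa_j=\Gamma^{\rm in}_{jk}+\Gamma^{\rm out}_{jk}+1/\tau,\qquad \kappa_jf_{jk}=\Gamma^{\rm in}_{jk}+n^0_{jk}/\tau .\tag{3}
$$

Here $\tau$ is the non-radiative relaxation time and $n^0_{jk}$ is the local Fermi–Dirac distribution. Its Fermi level may take any value, including the self-consistent one. We define

$$
\Gamma=\gamma_\varphi+\frac{\kappa_1+\kappa_2}{2},\qquad D=\sum_k(f_{1k}-f_{2k}),\qquad \Omega_q=\chi_q\sqrt D,
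$$
$$
\delta_q=\omega_q-\omega_{12},\qquad \bar n_q=\frac1D\sum_k f_{2,k+q}(1-f_{1k}).\tag{4}
$$

Thus $\Gamma$ is the polarization damping rate and $\Omega_q$ is the vacuum Rabi frequency.

### A. Hypotheses

(a) The electronic cutoff is implemented by a periodic square lattice of $N$ sites, whose spacing is the unit of length. The dispersion $e_k=\sum_z\hat e_z e^{ikz}$ obeys $\sum_z|z||\hat e_z|\le v$. A parabola smoothed near the zone boundary is an example.

(b) The total rates $\kappa_j>0$ do not depend on $k$, as in the calculations of Ref. [6]. The occupations are arbitrary numbers with $f_0\le f_{jk}\le1-f_0$, where $f_0>0$.

(c) There is no overall inversion: $\nu=D/N\ge\nu_0>0$.

(d) The photon modes are the $M$ wavevectors with $|q|\le q_0$, and $Nq_0^2\ge1$. The frequencies $\omega_q$ are arbitrary, and $|\Omega_q|\le\Omega_{\max}$.

We write $x\lesssim y$ for $x\le Cy$, where $C$ depends only on $v,f_0,\nu_0,\kappa_j,\gamma_\varphi,\gamma$ and $\Omega_{\max}$. In particular, $C$ does not depend on $N$, $q_0$ or the detunings. By (d), $Nq_0^2\lesssim M\lesssim Nq_0^2$.

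Neither the coupling nor the excitation density is assumed small. The only small quantity is $q_0$, and we set

$$
\lambda=\ln(1/q_0),\qquad \varepsilon=q_0\lambda .
$$

In typical samples, the ratio of the resonant photon wavevector to the Fermi wavevector is of order $10^{-2}$ [7].

## II. Exact dynamical equations

We work in the frame rotating at $\omega_{12}$. Let $\mathcal L$ be the Heisenberg generator of Eq. (2), and let $T_t=e^{t\mathcal L}$. The photon operator and the bright polarization $b_q=D^{-1/2}\sum_kc_{1k}^\dagger c_{2,k+q}$ obey

$$
\mathcal L\begin{pmatrix}a_q\\ b_q\end{pmatrix}=A_q\begin{pmatrix}a_q\\ b_q\end{pmatrix}+\begin{pmatrix}0\\ u_q\end{pmatrix},\qquad
A_q=\begin{pmatrix}-\gamma-i\delta_q&-i\Omega_q\\-i\Omega_q&-\Gamma\end{pmatrix}.\tag{5}
$$

The force $u_q$ is given in Eq. (B3). It contains the Doppler shifts and the product of the cavity field with the population fluctuations. Dropping it corresponds to a factorization at frozen populations, in which the damping rates of Ref. [6] take the values $\Gamma_Y=\gamma+\Gamma$ and $\Gamma_X=2\Gamma$. We keep it throughout.

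### A. Mirror electrons

For each state $\alpha=(j,k)$ we introduce a mirror fermion $\tilde c_\alpha$, which does not couple to light. Set $\xi_\alpha=\sqrt{f_\alpha}$, $\zeta_\alpha=\sqrt{1-f_\alpha}$, $\theta_\alpha=\xi_\alpha/\zeta_\alpha$, and

$$
d_\alpha=\zeta_\alpha c_\alpha-\xi_\alpha\tilde c_\alpha^\dagger,\qquad \tilde d_\alpha=\zeta_\alpha\tilde c_\alpha+\xi_\alpha c_\alpha^\dagger .\tag{6}
$$

These are again canonical fermions. We add $-\sum_{j,k}e_k\tilde c_{jk}^\dagger\tilde c_{jk}$ to the Hamiltonian and replace the electronic jump operators by

$$
\sqrt{\kappa_j}\,d_{jk},\qquad\sqrt{\kappa_j}\,\tilde d_{jk},\qquad\sqrt{2\gamma_\varphi}\,(c_{2k}^\dagger c_{2k}-\tilde c_{2k}^\dagger\tilde c_{2k}).
$$

Appendix A shows that the evolution of physical observables is unchanged. It also shows that every steady state extends to a joint steady state, in which the mirror alone is Gaussian with occupations $f_\alpha$. From now on, $\mathcal L$, $T_t$, $J_\mu$ and all averages refer to the joint system.

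We write $\|X\|=\langle X^\dagger X\rangle^{1/2}$, and $\|X\|_\infty$ for the operator norm. The noise is measured by the positive form

$$
\mathcal Q(X,X')=\sum_\mu\langle[J_\mu,X]^\dagger[J_\mu,X']\rangle=-\langle(\mathcal LX)^\dagger X'\rangle-\langle X^\dagger\mathcal LX'\rangle .\tag{7}
$$

The second equality expresses $\langle\mathcal L(X^\dagger X')\rangle=0$. We abbreviate $\mathcal Q(X)=\mathcal Q(X,X)$. Complete positivity and stationarity give

$$
\|T_tX\|\le\|X\|,\qquad|\langle X_0^\dagger T_t(X_1^\dagger X_2)\rangle|^2\le\langle X_0^\dagger T_t(X_1^\dagger X_1)X_0\rangle\,\|X_2\|^2 .\tag{8}
$$

The mirror partner of $b_q$ is

$$
\phi_q=\frac1{\sqrt D}\sum_k\frac{\theta_{2,k+q}}{\theta_{1k}}\,\tilde c_{2,k+q}^\dagger\tilde c_{1k}.
$$

It obeys $\mathcal L\phi_q=-\Gamma\phi_q+\phi_q'$, where $\phi_q'$ has the extra factor $-i(e_{k+q}-e_k)$ in the sum. By Wick's theorem, $\langle\phi_q^\dagger\phi_q'\rangle$ is imaginary, and

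$$
\|\phi_q\|^2=\bar n_q,\qquad\|\phi_q'\|\lesssim q_0,\qquad\mathcal Q(\phi_q)=2\Gamma\bar n_q .\tag{9}
$$

### B. Properties of the force

Let $n_q=\langle a_q^\dagger a_q\rangle$ and $Z=M+\sum_qn_q$. For small $q_0$, Appendices B, C and D prove, respectively,

$$
\sum_q\|u_q\|^2\lesssim Z,\qquad\sum_q\mathcal Q(b_q-\phi_q)\lesssim q_0^2Z,\tag{10}
$$
$$
\sum_q|\langle\phi_q^\dagger T_tu_q\rangle|\lesssim\varepsilon Z\quad\text{for all }t\ge0,\tag{11}
$$
$$
\sum_q{\rm Re}\langle b_q^\dagger u_q\rangle\lesssim\varepsilon Z .\tag{12}
$$

These estimates do not say that $u_q$ is small. Equation (11) says that it is almost uncorrelated with the mirror, which records the reservoir noise. The one-sided bound (12) says that it can feed almost no excitations into the bright modes.

## III. Steady-state regime

Our main result is the following. *Under hypotheses (a)–(d), there is a $q_*>0$, depending on the same parameters as $C$, such that for $q_0\le q_*$ every steady state of Eq. (2) satisfies*

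$$
\boxed{\ \frac1M\sum_q\left|2\gamma n_q-P_q\right|\le C\,q_0\ln\frac1{q_0}\ }\tag{13}
$$

*where*

$$
P_q=\frac{2\bar n_q\,\Omega_q^2\,(\gamma+\Gamma)}{\delta_q^2+(\gamma+\Gamma)^2\left(1+\dfrac{\Omega_q^2}{\gamma\Gamma}\right)} .\tag{14}
$$

To prove it, we bound the total dissipation from above and each of its two parts from below. We omit the index $q$ where possible. The notation $x\simeq y$ means $\sum_q|x_q-y_q|\lesssim\varepsilon Z$, uniformly in time.

### A. Upper bound on the total dissipation

Stationarity of $a^\dagger a+b^\dagger b$ gives

$$
2\gamma\|a\|^2+2\Gamma\|b\|^2=\mathcal Q(b)+2\,{\rm Re}\langle b^\dagger u\rangle .
$$

By Eqs. (9) and (10) and the Cauchy–Schwarz inequality,

$$
\mathcal Q(b)\simeq\mathcal Q(\phi,b)\simeq2\Gamma\bar n.\tag{15}
$$

Equation (12) then yields

$$
\sum_q\left(2\gamma\|a_q\|^2+2\Gamma\|b_q\|^2-2\Gamma\bar n_q\right)\lesssim\varepsilon Z .\tag{16}
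$$

Since $\bar n_q\le1/\nu_0$, this implies $Z\lesssim M+\varepsilon Z$. As $Z$ is finite, we obtain $Z\lesssim M$ for small $q_0$.

### B. Correlation with the noise

Let $(v_1,v_2)=(a,b)$ and $G(t)=e^{At}(0,1)^{\rm T}$. From $\frac{d}{dt}|G|^2=-2\gamma|G_1|^2-2\Gamma|G_2|^2$ we get

$$
\int_0^\infty\left(2\gamma|G_1|^2+2\Gamma|G_2|^2\right)dt=1.\tag{17}
$$

The matrix $e^{At}$ has norm at most $e^{-\min(\gamma,\Gamma)t}$, and $\dot G=e^{At}(-i\Omega,-\Gamma)^{\rm T}$. Hence $G$ and $\dot G$ decay exponentially, uniformly in $\delta$.

Integrating Eq. (5) gives

$$
T_tv=e^{At}v+X(t),\qquad X(t)=\int_0^tG(t-t')\,T_{t'}u\,dt' .
$$

By Eq. (7),

$$
\mathcal Q(\phi,X)=\Gamma\langle\phi^\dagger X\rangle-\langle\phi'^\dagger X\rangle-\langle\phi^\dagger\mathcal LX\rangle .
$$

An integration by parts shows that

$$
\mathcal LX=G(0)T_tu-G(t)u+\int_0^t\dot G(t-t')T_{t'}u\,dt' .
$$

The first and third terms of $\mathcal Q(\phi,X)$ are therefore $\simeq0$ by Eq. (11). The second is $\simeq0$ by Eqs. (8)–(10). Every jump operator commutes with $a$, so $\mathcal Q(\phi,a)=0$. Using Eq. (15), we find

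$$
\mathcal Q(\phi,T_tv_m)\simeq2\Gamma\bar n\,G_m(t),\qquad m=1,2.\tag{18}
$$

### C. Photon occupation numbers

Define the non-negative residuals

$$
\Lambda_m=\lim_{t\to\infty}\|T_tv_m\|^2+\int_0^\infty\mathcal Q\big(T_tv_m-G_m(t)\phi\big)\,dt .\tag{19}
$$

The limit exists because $\frac d{dt}\|T_tv_m\|^2=-\mathcal Q(T_tv_m)$. We expand the integrand and use this identity with Eqs. (9) and (18). The result is

$$
\|v_m\|^2\simeq S_{mm}+\Lambda_m,\qquad S=2\Gamma\bar n\int_0^\infty GG^\dagger dt .\tag{20}
$$

By Eq. (17), $2\gamma S_{11}+2\Gamma S_{22}=2\Gamma\bar n$. Inserting Eq. (20) into Eq. (16) thus gives

$$
\sum_q(\Lambda_{q,1}+\Lambda_{q,2})\lesssim\varepsilon M.\tag{21}
$$

It follows that $\sum_q|n_q-S_{q,11}|\lesssim\varepsilon M$.

It remains to calculate $S$, which solves $AS+SA^\dagger+{\rm diag}(0,2\Gamma\bar n)=0$. Eliminating $S_{12}$ gives

$$
\gamma S_{11}=\Gamma(\bar n-S_{22})=W(S_{22}-S_{11}),\qquad W=\frac{\Omega^2(\gamma+\Gamma)}{\delta^2+(\gamma+\Gamma)^2}.
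$$

Consequently

$$
2\gamma S_{11}=\frac{2\bar n}{1/\Gamma+1/W+1/\gamma}=P_q,\tag{22}
$$

which proves Eq. (13). The three terms in the denominator correspond to the refilling of the bright state, its conversion into a photon, and the escape of that photon.

## IV. Emission spectra

The spectrum is the Fourier transform of $\langle a^\dagger(0)a(t)\rangle=\langle a^\dagger T_ta\rangle$. By Eq. (7), for any $t_1>0$,

$$
\langle a^\dagger T_ta\rangle=\int_0^{t_1}\mathcal Q(T_{t'}a,T_{t'+t}a)\,dt'+\langle(T_{t_1}a)^\dagger T_{t_1+t}a\rangle .
$$

We write $T_{t'}a$ as $G_1(t')\phi$ plus the remainder appearing in Eq. (19), and let $t_1\to\infty$. The Cauchy–Schwarz inequality gives

$$
\left|\langle a^\dagger T_ta\rangle-2\Gamma\bar n\int_0^\infty G_1^*(t')G_1(t'+t)\,dt'\right|\le2\sqrt{S_{11}\Lambda_1}+\Lambda_1 .\tag{23}
$$

By Eq. (21), the mode average of the right-hand side is $\lesssim\sqrt\varepsilon$, for all $t$. At any fixed spectral resolution, and on average over the modes, the emitted flux per unit frequency therefore converges to

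$$
\frac{dP_q}{d\omega}=\frac{\bar n_q}{2\pi}\,\frac{4\gamma\Gamma\Omega_q^2}{\left|(\omega-\omega_q+i\gamma)(\omega-\omega_{12}+i\Gamma)-\Omega_q^2\right|^2}.\tag{24}
$$

The second factor is the linear absorptance of a one-sided cavity, with its two polariton resonances. Equation (24) is thus a Kirchhoff law, like those known for bosonic reservoirs [5,21]. Here it holds for non-thermal fermions, and Pauli blocking enters through $\bar n_q$.

## V. Application to the quantum efficiency

The efficiency is $\eta=P/I$, where $P=2\gamma\sum_qn_q$ and $I$ is the net tunneling current into the second subband. Let $N_2$ be the mean population of that subband, $\bar N_2=\sum_kf_{2k}$ and $N_2^0=\sum_kn^0_{2k}$.

The Hamiltonian conserves the number of photons plus second-subband electrons. Hence

$$
P=\kappa_2(\bar N_2-N_2)=I-(N_2-N_2^0)/\tau,
$$

and, exactly,

$$
I=I_0+\left(1-\frac1{\kappa_2\tau}\right)P,\qquad I_0=\frac{\bar N_2-N_2^0}{\tau}.
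$$

At finite bias $I_0$ is of order $N$, while $P\lesssim q_0^2N$. Equation (13) then gives

$$
\eta=\frac1{I_0}\Big[\sum_qP_q+O(\varepsilon M)\Big].\tag{25}
$$

The relative error is $O(\varepsilon)$ whenever $\sum_qP_q$ is of order $M$. For smooth occupations, $\bar n_q=F_0/D+O(q_0)$, where $F_0=\sum_kf_{2k}(1-f_{1k})$. We can therefore set $\bar n=F_0/D$. The following statements hold to the accuracy of Eq. (25).

*Comparison with the golden rule.* Fermi's golden rule in the cavity gives Eq. (14) without the cooperativity $\mathcal C_q=\Omega_q^2/(\gamma\Gamma)$ in the denominator. Collective strong coupling therefore lowers the emission of every mode below its Purcell value.

*Ceiling and optimal cavity.* Equation (22) gives $P_q\le2\bar n\gamma\Gamma/(\gamma+\Gamma)$, and this value is approached at large $\Omega_q$. If $N_2^0$ is negligible, then

$$
\eta\le\frac{F_0}{\bar N_2}\;\frac MD\;\frac{2\tau\gamma\Gamma}{\gamma+\Gamma}.\tag{26}
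$$

The first factor accounts for Pauli blocking. The second is the fraction of bright states, the estimate given in Ref. [8] for uniform injection without decoherence. The third counts how often a bright state is refilled and emptied during $\tau$.

Since $(\gamma+\Gamma)(\gamma\Gamma+\Omega_q^2)\ge\gamma(\Gamma+|\Omega_q|)^2$, we also have

$$
P_q\le\frac{2\bar n\,\Gamma\,\Omega_q^2}{(\Gamma+|\Omega_q|)^2},\tag{27}
$$

with equality at $\delta_q=0$ and $\gamma=|\Omega_q|$. Reducing the cavity loss below this value lowers the output of a resonant mode.

*Dependence on the vacuum Rabi frequency.* Consider a constant $\Omega>0$ and a continuum of modes spread uniformly over $|\delta|\le B$. Integration of Eq. (14) gives

$$
\eta=\frac{2M\bar n}{BI_0}\,\frac{\Omega^2}{\sqrt{1+\mathcal C}}\,\arctan\frac{B}{(\gamma+\Gamma)\sqrt{1+\mathcal C}} .\tag{28}
$$

For $B\gg\gamma+\Gamma$ there are three regimes. The efficiency is proportional to $\Omega^2$ for $\mathcal C\ll1$. It is proportional to $\Omega\sqrt{\gamma\Gamma}$ for $1\ll\mathcal C\ll B^2/(\gamma+\Gamma)^2$. It reaches the plateau (26) only when the emission window covers the whole band.

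For a wide band, the first bend of the efficiency curve is thus a change of exponent from 2 to 1. The resonant modes saturate, but the number of emitting modes keeps growing.

The rates $\gamma=0.05\,\omega_{12}$, $\Gamma_X=\Gamma_Y=0.1\,\omega_{12}$ and $1/\tau=0.005\,\omega_{12}$ of Ref. [6] correspond to $\Gamma=0.05\,\omega_{12}$. The bend then lies at $\Omega=0.05\,\omega_{12}$, and the last factor of Eq. (26) equals 10.

## VI. Conclusions and perspectives

We have obtained the photon flux, the spectra and the efficiency of a planar intersubband light-emitting diode from its fermionic master equation. Photon momentum and all correlations were retained. The error bound is independent of the area and covers both weak and strong coupling.

The result is asymptotic. We have not evaluated $C$, so Eq. (13) is not a numerical error bar for a given sample, and we do not claim that its rate of convergence is optimal. The model assumes broad-band contacts, parallel subbands and $k$-independent total rates. It omits explicit Coulomb interactions and anti-resonant terms. In particular, Eq. (26) does not constrain the narrow-band injectors of Refs. [7,9], for which a controlled theory of this kind remains to be developed.

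## Appendix A: The doubled system

The excitation number $N_{\rm ex}$, which counts photons and second-subband electrons, commutes with $H$. It is raised at a bounded rate and lowered at a rate of at least $2\gamma(N_{\rm ex}-N)$. Steady states therefore exist, and all their photon-number moments are finite. This justifies the use of the unbounded photon operators.

We may average a steady state over the phases generated by $N_{\rm ex}$ and by the electron number, without changing $\langle a_q^\dagger T_ta_q\rangle$. The averaged state is even in the fermions and stationary in the rotating frame.

Let $X$ be a physical operator that is even in the fermions. Then $[X,d]=\zeta[X,c]$ and $[X,\tilde d]=\xi[X,c^\dagger]$. We insert these into the dissipator $\frac12\sum_J(J^\dagger[X,J]+[J^\dagger,X]J)$. The terms without mirror operators reproduce Eq. (2). The others add up to

$$
\tfrac12\kappa_j\xi\zeta\left(\{\tilde c^\dagger,[X,c^\dagger]\}-\{\tilde c,[X,c]\}\right),
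$$

which vanishes because $[X,c]$ and $[X,c^\dagger]$ are odd physical operators. Dephasing acts as a double commutator, from which the mirror also drops out.

By the same calculation, even mirror operators follow the cavity-free dynamics with $e_k\to-e_k$. This dynamics preserves the Gaussian state $\tilde\rho$ with occupations $f_\alpha$. The joint evolution of $\rho\otimes\tilde\rho$ therefore keeps both marginals fixed. Any limit point of its time averages is the required joint steady state.

## Appendix B: Local fields and elementary estimates

### 1. Equations of motion

We use the transform $F_p=N^{-1/2}\sum_xe^{-ipx}F(x)$, and denote by $c_j(x)$ the inverse transform of $c_{jk}$. For fields of $2\times2$ operator matrices, let

$$
(U,F)=\sum_{x,i,j}\langle U_{ij}(x)^\dagger F_{ij}(x)\rangle,\qquad\|F\|^2=(F,F).
$$

The same norm is used for scalar fields. A field is *bounded* if $\|F_{ij}(x)\|_\infty\lesssim1$. Brackets between matrix fields denote matrix commutators at equal $x$.

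The cavity field is described by

$$
E(x)=\sum_q\chi_qe^{iqx}a_q,\qquad V=\begin{pmatrix}0&E^\dagger\\E&0\end{pmatrix},\qquad\|V\|^2=\sum_q\frac{\Omega_q^2}\nu(2n_q+1)\lesssim Z.\tag{B1}
$$

The entries of $V$ commute with all fermion operators.

The electrons are described by $\sigma_{ij}(x)=c_j^\dagger(x)c_i(x)$ and by its mirror partner

$$
(\tilde\sigma_{ij})_p=N^{-1/2}\sum_k\frac{\theta_{i,k+p}}{\theta_{jk}}\tilde c^\dagger_{i,k+p}\tilde c_{jk}.
$$

Set $\sigma^0_{ij}=\delta_{ij}N^{-1}\sum_kf_{jk}$, and define

$$
g=\sigma-\sigma^0,\qquad\tilde g=\tilde\sigma-\sigma^0,\qquad\Delta=g-\tilde g.
$$

These fields are bounded, because $\sigma_{ij}(x)$ and $\tilde\sigma_{ij}(x)$ are products of two bounded fermion operators. Moreover $b_q=\nu^{-1/2}(g_{21})_q$ and $\phi_q=\nu^{-1/2}(\tilde g_{21})_q$.

The canonical anticommutation relations give

$$
\mathcal Lg=-\hat\Gamma g+Kg-i[V,\sigma^0]-i[V,g],\qquad\mathcal L\tilde g=-\hat\Gamma\tilde g+K\tilde g .\tag{B2}
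$$

Here $K$ inserts the factor $-i(e_{k+p}-e_k)$ in the sum over $k$. The operator $\hat\Gamma$ multiplies each component $(i,j,p)$ by a rate of at least $\kappa=\min(\kappa_1,\kappa_2)$. For $i\ne j$ this rate is $\Gamma$. Equation (5) follows, with

$$
u_q=\nu^{-1/2}\big(Kg_{21}-iE\,(g_{11}-g_{22})\big)_q .\tag{B3}
$$

### 2. Mismatch between the two copies

Let $\mathcal N=\sum_\alpha(d_\alpha^\dagger d_\alpha+\tilde d_\alpha^\dagger\tilde d_\alpha)$. Since $c^\dagger c-\tilde c^\dagger\tilde c=d^\dagger d-\tilde d^\dagger\tilde d$, the kinetic and dephasing terms conserve $\mathcal N$. The jumps $d,\tilde d$ damp it at a rate of at least $\kappa$.

We substitute $c=\zeta d+\xi\tilde d^\dagger$ in $\sigma_{21}$ and find

$$
[\mathcal N,\sigma_{21}(x)]=2\Pi_1^\dagger(x)-2\Pi_2(x).
$$

Each $\Pi_m(x)$ is a product of two annihilation fields of operator norm at most one. Parseval's identity for the right-hand factor gives $\sum_x\|\Pi_m(x)\|^2\le\langle\mathcal N\rangle$. Stationarity then implies

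$$
\kappa\langle\mathcal N\rangle\le|\langle[H_{\rm int},\mathcal N]\rangle|\lesssim\|V\|\langle\mathcal N\rangle^{1/2},\qquad\text{so that}\qquad\langle\mathcal N\rangle\lesssim Z .\tag{B4}
$$

From Eq. (6) we obtain the identity

$$
\Delta_{\alpha\alpha'}\equiv c_{\alpha'}^\dagger c_\alpha-\frac{\theta_\alpha}{\theta_{\alpha'}}\tilde c_\alpha^\dagger\tilde c_{\alpha'}=c_{\alpha'}^\dagger\frac{d_\alpha}{\zeta_\alpha}-\theta_\alpha\tilde c_\alpha^\dagger\frac{\tilde d_{\alpha'}}{\xi_{\alpha'}} .\tag{B5}
$$

The component $(\Delta_{ij})_p$ equals $N^{-1/2}\sum_k\Delta_{\alpha\alpha'}$, with $\alpha=(i,k+p)$ and $\alpha'=(j,k)$. This has three consequences:

$$
\|\Delta\|^2\lesssim Z,\qquad\sum_{|p|\le r}\|(K\Delta_{ij})_p\|^2\lesssim r^2Z,\qquad\mathcal Q\big((\Delta_{ij})_p\big)\lesssim Z/N .\tag{B6}
$$

For the first, each term of Eq. (B5) becomes, in position space, a bounded operator times an annihilation field. Parseval's identity and Eq. (B4) then apply.

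For the second, write $e_{k+p}-e_k=\sum_z\hat e_z(e^{ipz}-1)e^{ikz}$. The factor $e^{ikz}$ only translates one of the two fields, so the first estimate still holds. The remaining factors sum to at most $vr$.

For the third, the only nonzero commutators of $\Delta_{\alpha\alpha'}$ with the jumps $d,\tilde d$ are bounded multiples of $d_\alpha$ and $\tilde d_{\alpha'}$. Its commutator with a dephasing jump is a bounded multiple of $\Delta_{\alpha\alpha'}$, and vanishes unless that jump acts on $\alpha$ or $\alpha'$. Each jump thus selects at most two values of $k$, and the sum over jumps is $\lesssim\langle\mathcal N\rangle/N$.

The third estimate proves the second part of Eq. (10). The second estimate and Eq. (9) give

$$
\sum_q\|(Kg_{21})_q\|^2\lesssim q_0^2Z .\tag{B7}
$$

Since $g$ is bounded, the first part of Eq. (10) follows from Eqs. (B1), (B3) and (B7).

### 3. Filters and mirror fluctuations

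Fix a smooth radial function $0\le\psi\le1$, equal to 1 for $|p|\le1$ and to 0 for $|p|\ge2$. For $q_0\le r\le1$, let $w_r*$ be the convolution that multiplies Fourier components by $\psi(p/r)$. Its kernel is real. Poisson summation gives

$$
\sum_x|w_r(x)|\lesssim1,\qquad\sum_x|x||w_r(x)|\lesssim1/r .\tag{B8}
$$

In particular, filtering preserves boundedness.

Consider a centered mirror bilinear

$$
\Phi=\sum_{\alpha,\alpha'} O_{\alpha\alpha'}(\tilde c_\alpha^\dagger\tilde c_{\alpha'}-f_\alpha\delta_{\alpha\alpha'}).
$$

We say that it has *size* $s$ if ${\rm Tr}\,O^\dagger O\le s^2$. Counting matrix elements shows that the entries of $(w_r*\tilde g)(x)$ have size $\lesssim r$.

For Hermitian $O$, the determinant formula for Gaussian fermionic states [22] gives

$$
\langle e^{\pm\Phi/s}\rangle=e^{\mp{\rm Tr}fO/s}\det\left[1+f(e^{\pm O/s}-1)\right]\le\exp{\rm Tr}f\left(e^{\pm O/s}-1\mp O/s\right)\le e .
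$$

The last step uses $e^y-1-y\le y^2$ for $|y|\le1$. Hence $\|\Phi\|\lesssim s$. The part of the spectrum with $|\Phi|>8\lambda s$ contributes $\lesssim s^2e^{-4\lambda}$ to $\langle\Phi^2\rangle$.

Applying this to the Hermitian and anti-Hermitian parts of a general $\Phi$, we obtain a decomposition into even mirror operators:

$$
\Phi=\Phi_<+\Phi_>,\qquad\|\Phi_<\|_\infty\lesssim\lambda s,\qquad\|\Phi_>\|\lesssim sq_0^2 .\tag{B9}
$$

## Appendix C: Correlation of the force with the mirror

We prove Eq. (11). The Doppler part of $u_q$ contributes $\lesssim q_0Z$, by Eqs. (8), (9) and (B7).

The other part involves only components of $g_{11}-g_{22}$ with $|p|\le2q_0$. We may therefore replace this field by

$$
h=w_{2q_0}*(g_{11}-g_{22}).
$$

The field $h$ is Hermitian and bounded. Since $g=\Delta+\tilde g$, it satisfies $\|h\|^2\lesssim Z+Nq_0^2\lesssim Z$.

For suitable phase factors $m_q$,

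$$
\sum_q|\langle\phi_q^\dagger T_t(hE)_q\rangle|=\sum_x\langle\Phi(x)^\dagger T_t[h(x)E(x)]\rangle,\qquad\Phi(x)=N^{-1/2}\sum_qm_qe^{iqx}\phi_q .
$$

Each $\Phi(x)$ has size $\lesssim q_0$, and we split it according to Eq. (B9).

The operator $T_t[h(x)^2]$ is positive and physical, so it commutes with $\Phi_<(x)$. Equation (8) then gives

$$
|\langle\Phi_<(x)^\dagger T_t[h(x)E(x)]\rangle|\lesssim\lambda q_0\,\|h(x)\|\,\|E(x)\| .
$$

The sum over $x$ is $\lesssim\varepsilon Z$.

The term with $\Phi_>(x)$ is $\lesssim q_0^3\|E(x)\|$, because $h$ is bounded. Its sum is $\lesssim q_0^3\sqrt{NZ}\lesssim q_0^2Z$. This proves Eq. (11).

With $E^\dagger$ in place of $E$, the same argument gives

$$
\sum_q|\langle\bar\phi_q^\dagger u_q^\dagger\rangle|\lesssim\varepsilon Z,\qquad\bar\phi_q=\nu^{-1/2}(\tilde g_{12})_{-q}.\tag{C1}
$$

## Appendix D: Work done by the force

We prove Eq. (12). Choose $r=(q_0/\lambda)^{1/2}$. Then $\lambda r=q_0/r=\sqrt\varepsilon$, and $3q_0\le r\le\sqrt\varepsilon$ for small $q_0$.

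By Eq. (B2), the bounded field $Y=w_r*\Delta$ obeys

$$
\mathcal LY=-\hat\Gamma Y-i[V,\sigma^0]+F,\qquad F=w_r*(K\Delta-i[V,g]).
$$

Let $Y_{\rm in}$ consist of the off-diagonal components of $Y$ with $|p|\le q_0$, and let $Y_{\rm out}=Y-Y_{\rm in}$.

### 1. Work on the dark components

The term $[V,\sigma^0]$ does not drive $Y_{\rm out}$. We apply Eq. (7) to each of the $O(Nr^2)$ components of $Y_{\rm out}$. By Eq. (B6), their total noise is $\lesssim r^2Z\le\varepsilon Z$. Therefore

$$
{\rm Re}(Y_{\rm out},F)\ge\kappa\|Y_{\rm out}\|^2-C\varepsilon Z .\tag{D1}
$$

### 2. Total work

We decompose

$$
F=-i[V,Y]+F',\qquad F'=-i[V,w_r*\tilde g]-iR+w_r*K\Delta ,
$$

where

$$
R(x)=\big(w_r*[V,g]-[V,w_r*g]\big)(x)=\sum_yw_r(y)\,[V(x-y)-V(x),\,g(x-y)] .
$$

The first term of $F$ does no work. Indeed, $V_{im}^\dagger=V_{mi}$, and these operators commute with the entries of $Y$. Hence $\sum_{ijm}Y_{ij}^\dagger V_{im}Y_{mj}$ and $\sum_{ijm}Y_{ij}^\dagger Y_{im}V_{mj}$ are both Hermitian, and

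$$
{\rm Re}(Y,-i[V,Y])=0 .\tag{D2}
$$

This cancellation holds however intense the local field is.

Since $V$ contains only wavevectors up to $q_0$, we have $\|V(\cdot-y)-V\|\le q_0|y|\,\|V\|$. Equation (B8) and the boundedness of $g$ give

$$
\|R\|\lesssim(q_0/r)\sqrt Z=\sqrt{\varepsilon Z}.\tag{D3}
$$

Next, let $U$ be any bounded field that contains no photon operators. For $q_0\le r'\le1$,

$$
|(U,[V,w_{r'}*\tilde g])|\lesssim\lambda r'\|U\|\sqrt Z+q_0Z .\tag{D4}
$$

To see this, split the entries of $w_{r'}*\tilde g$ by Eq. (B9). The parts $\Phi_<$ give the first term. For the parts $\Phi_>$, move the photon operator to the left. Each entry then obeys

$$
|\langle V_{im}U_{ij}^\dagger\Phi_>\rangle|\le\|V_{im}^\dagger\|\,\|U_{ij}\|_\infty\|\Phi_>\| ,
$$

and likewise for the other term of the commutator. The sum over $x$ is $\lesssim q_0^2\sqrt{NZ}\lesssim q_0Z$.

Now write $Y=Y'+Y''$, with $Y'=w_{q_0}*Y$. Both fields are bounded.

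The field $Y'$ has wavevectors $|p|\le2q_0$, and $\|Y'\|\lesssim\sqrt Z$. At these wavevectors $R$ vanishes, and $[V,w_r*\tilde g]$ equals $[V,w_{3q_0}*\tilde g]$. Equations (B6) and (D4) give $|(Y',F')|\lesssim\varepsilon Z$.

The field $Y''$ has wavevectors $|p|>q_0$, so $\|Y''\|\le\|Y_{\rm out}\|$. Equations (B6), (D3) and (D4) give $|(Y'',F')|\lesssim\sqrt{\varepsilon Z}\,\|Y_{\rm out}\|+q_0Z$.

Combining these bounds with Eqs. (D1) and (D2), and maximizing over $\|Y_{\rm out}\|$, we find

$$
{\rm Re}(Y_{\rm in},F)\le C\varepsilon Z+C\sqrt{\varepsilon Z}\,\|Y_{\rm out}\|-\kappa\|Y_{\rm out}\|^2\lesssim\varepsilon Z .\tag{D5}
$$

### 3. Work on the bright components

Let $\bar\phi_q'=\nu^{-1/2}(K\tilde g_{12})_{-q}$. Wick's theorem gives $\|\bar\phi_q'\|\lesssim q_0$. Written out, the pairing in Eq. (D5) is

$$
(Y_{\rm in},F)=\nu\sum_q\left[\langle(b_q-\phi_q)^\dagger(u_q-\phi_q')\rangle+\langle(b_q^\dagger-\bar\phi_q)^\dagger(u_q^\dagger-\bar\phi_q')\rangle\right].
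$$

The terms containing $\phi_q'$ or $\bar\phi_q'$ have total modulus $\lesssim q_0\sqrt M\,\|\Delta\|\lesssim q_0Z$. The terms $\langle\phi_q^\dagger u_q\rangle$ and $\langle\bar\phi_q^\dagger u_q^\dagger\rangle$ are bounded by Eqs. (11) and (C1). Equation (D5) thus reduces to

$$
\sum_q{\rm Re}\left(2\langle b_q^\dagger u_q\rangle+\langle[u_q,b_q^\dagger]\rangle\right)\lesssim\varepsilon Z .
$$

Finally, Eq. (B3) gives

$$
[u_q,b_q^\dagger]=\frac{2i}D\sum_xE(x)\,c_2^\dagger(x)c_1(x)-\frac iD\sum_k(e_{k+q}-e_k)\left(c_{1k}^\dagger c_{1k}-c_{2,k+q}^\dagger c_{2,k+q}\right).
$$

Its expectation value has modulus $\lesssim\sqrt{Z/N}+q_0$. The sum over the $M$ modes is $\lesssim q_0Z$, which completes the proof of Eq. (12).
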